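\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Teo}[Def]{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Exa}{Example}

\newcommand{\D}{{\bf D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title{Tangent cones and linear adjacency of planar curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alberich-Carrami\~nana and Ro\'e characterized linear adjacency of
equisingularity types of planar curves in terms of Enriques diagrams.
We give a short proof of their theorem that uses only the basic
properties of blowing up a point. Both implications follow from one
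observation: the singular points of a curve in the first neighbourhood
of a point are the multiple roots of a binary form, and the multiple
roots of the general member of a pencil of binary forms are fixed.
\end{abstract}

\section*{Introduction}

One equisingularity type of planar curve germs is \emph{linearly
adjacent} to another if for each germ $f$ of the first type there is a
$g$ such that $f+tg$ has the second type for almost all $t\in\C$. Here
and below, \emph{almost all} means all but finitely many. The
adjacencies inside the series of Arnold \cite{Arn76} are examples.
Alberich-Carrami\~nana and Ro\'e proved that linear adjacency can be
read off from the Enriques diagrams of the two types
\cite[1.3 and 1.4]{AR05}. Their criterion has since been used to
compute jumps of Milnor numbers (see \cite{Zak23}, \cite{KZ26}).

The proof in \cite{AR05} rests on the theory of linear systems of germs
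in \cite{Cas00}. For necessity, the pencil is replaced by an ideal, its
fixed part is removed by finite determinacy, and Bertini's theorem is
applied to its cluster of base points. For sufficiency, the complete
ideals of two weighted clusters are compared, and the description of
the general member of such an ideal is invoked. Fern\'andez de
Bobadilla, Pe Pereira and Popescu-Pampu later recovered and generalized
results of \cite{AR05} in the language of divisorial valuations
\cite[Theorem 1.2]{FPP17}. In their statement the infinitely near
points of the general member are fixed in advance. To apply it to an
arbitrary pencil one must still know that the singular points do not
move.

The proof given here needs no ideals, no resolution of base points, no
finite determinacy and no previous form of Bertini's theorem. We attach
to a germ $h$ and a point $p$ a binary form whose multiple roots are
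exactly the singular points of $h$ in the first neighbourhood of $p$.
A Jacobian computation then describes the general member of any pencil
at the single point $p$ (proposition \ref{pencil}). Applying this at
finitely many points gives both directions of the criterion (theorem
\ref{main}).

The ingredients are classical in nature. Proposition \ref{pencil} is a
one-point version of Bertini's theorem on variable singular points (see
\cite{Kle97} for its history and \cite[7.2]{Cas00} for germs), and
Casas-Alvero and Peraire \cite{CP03} describe the infinitely near
singular points of the general member of a pencil whose generators
share no tangent. Lemma \ref{real} is the usual construction of a curve
through a cluster (see \cite[4.2]{Cas00}, \cite{FPP17}), and the final
translation from clusters to diagrams follows \cite{AR05}. What we
contribute is the reduction of the whole theorem to the one-point
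statement.

We now fix the notation. An \emph{Enriques diagram} is a finite rooted
tree $\D$ with a relation $q\to p$, read ``$q$ is \emph{proximate} to
$p$'', subject to two rules:
\begin{enumerate}
\item The root is proximate to nothing. Any other vertex $q$ is
  proximate to its immediate predecessor $p$ and to at most one further
  vertex $r$.
\item If there is such an $r$, then $p\to r$, and $q$ is the only
  vertex proximate to both $p$ and $r$.
\end{enumerate}
In the situation of the second rule $q$ is \emph{satellite}; all other
vertices are \emph{free}. A \emph{subdiagram} is a nonempty subset
closed under taking predecessors, and \emph{isomorphisms} are the
bijections that respect proximity in both directions. A system of
multiplicities $\mu:\D\to\Z$ has \emph{values} and \emph{excesses}
$$
v^\mu_p=\mu_p+\sum_{p\to q}v^\mu_q,
\qquad
\rho_p=\mu_p-\sum_{q\to p}\mu_q .
$$
The values determine $\mu$ and are nondecreasing functions of it. The
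weighted diagram $(\D,\mu)$ is \emph{consistent} if all $\rho_p\ge0$.
As in \cite{AR05}, we write
$$(\D',\mu')\ge(\D,\mu)$$
if there is an isomorphism $i:\D_0\to\D_0'$ between subdiagrams of $\D$
and $\D'$ such that the system $\nu$ on $\D$, equal to $\mu'\circ i$ on
$\D_0$ and to $0$ elsewhere, satisfies $v^\nu_p\ge v^\mu_p$ for all
$p\in\D$.

Let $\m$ be the maximal ideal of $\C[[x,y]]$. A \emph{germ} is a
nonzero element of $\m$, not necessarily reduced. A \emph{point} is the
origin $O$ or a point infinitely near to it, and its \emph{depth} is
the number of points preceding it. The exceptional line $E_p$ of
blowing up $p$ is the \emph{first neighbourhood} of $p$. We write
$q\to p$ if $q$ lies on $E_p$ or on a strict transform of $E_p$. A
\emph{cluster} is a nonempty finite set of points closed under taking
predecessors; with this relation it is an Enriques diagram.

The exceptional components through a point $p$ are the $E_q$ with
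$p\to q$. They are smooth and transverse, and we fix local equations
$z_q$ for them at $p$. Let $v_p(h)$ be the order at $p$ of the pullback
of a germ $h$, with $v_p(0)=\infty$. The strict transform $\tilde h_p$
is given by
$$
h=\tilde h_p\prod_{p\to q}z_q^{\,v_q(h)} .
$$
Its order $e_p(h)$ is the \emph{multiplicity} of $h$ at $p$, and $p$
\emph{lies on} $h$ if $e_p(h)>0$. Taking orders in this formula shows
that, on any cluster, the $v_p(h)$ are the values of the system of
multiplicities $e_p(h)$. We shall use three standard facts about
blowing up (see \cite[chapter 3]{Cas00}).
\begin{enumerate}
\item[(B1)] The points of $E_p$ are the tangent directions at $p$, and
  the satellite ones are the directions of the exceptional components
  through $p$. The multiplicity of $q\in E_p$ as a root of the initial
  form of $\tilde h_p$ is the intersection number of $\tilde h_q$ and
  $E_p$ at $q$.
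\item[(B2)] $e_p(h)=\sum_{q\to p}e_q(h)$, the sum being over all points
  proximate to $p$.
\item[(B3)] Any branch at a point $q$, other than an exceptional
  component, is the strict transform of a branch at $O$. (To descend
  through a blowing-up $(u,z)\mapsto(u,w)=(u,uz)$, write the branch as
  a Weierstrass polynomial $P(u,z)$ of degree $d$ in $z$ and take
  $u^dP(u,w/u)$.)
\end{enumerate}

The set $S(h)$ of \emph{singular points} of $h$ consists of $O$, the
points with $e_p(h)\ge2$, the satellite points on $h$, and all the
predecessors of these. Thus every nonsingular point on $h$ is simple
and free. The set $S(h)$ is finite exactly when $h$ is reduced. In that
case the \emph{type} of $h$ is the diagram of $S(h)$ weighted by the
$e_p(h)$, up to isomorphism; it represents the equisingularity class of
$h$ (see \cite[3.8, 3.9]{Cas00}). A type has positive multiplicities
and is consistent by (B2). Each of its extremal vertices, other than
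the root, is satellite or has multiplicity at least two.

\section{Pencils of germs}

For a germ $h$ and a point $p$, let
$$
T_p(h)=\text{the initial form of }\ \tilde h_p\prod_{p\to q}z_q .
$$
This is the tangent cone at $p$ of the strict transform together with
the reduced exceptional divisor. It is a binary form of positive
degree, and its roots are points of $E_p$.

\begin{Lem}
\label{cone}
The singular points of $h$ in $E_p$ are the multiple roots of $T_p(h)$.
\end{Lem}

\begin{proof}
Let $q\in E_p$ be a root of multiplicity $k\ge0$ of the initial form of
$\tilde h_p$. If $q$ is satellite, its multiplicity as a root of
$T_p(h)$ is $k+1$, and it is singular exactly when it lies on $h$, that
is, when $k\ge1$.

If $q$ is free, its multiplicity as a root of $T_p(h)$ is $k$, and we
use (B1). For $k=0$ the point is not on $h$. For $k\ge2$, either
$e_q(h)\ge2$, or $\tilde h_q$ is smooth and tangent to $E_p$ and the
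next point on $h$ is satellite; so $q$ is singular. For $k=1$,
$\tilde h_q$ is smooth and transverse to $E_p$, the only exceptional
component through $q$. Then $h$ has just one point in $E_q$, which is
again free with $k=1$, and so on. Hence $q$ is not singular.
\end{proof}

The multiple roots of a binary form of positive degree are the common
zeros of its two partial derivatives. For the zero form we take this as
the definition.

\begin{Lem}
\label{forms}
Let $\phi,\gamma\in\C[u,w]$ be forms of degree $d\ge1$, not both zero.
For almost all $t$, the multiple roots of $\phi+t\gamma$ are the common
multiple roots of $\phi$ and $\gamma$.
\end{Lem}

\begin{proof}
This is clear if $\phi$ and $\gamma$ are linearly dependent. Otherwise
the Jacobian $J=\phi_u\gamma_w-\phi_w\gamma_u$ is nonzero, because
Euler's formula gives $uJ=d\,\phi^2\,(\gamma/\phi)_w$ and $\gamma/\phi$
is a nonconstant function of $w/u$. A multiple root of $\phi+t\gamma$
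satisfies $\nabla\phi+t\nabla\gamma=0$, so it is one of the finitely
many roots of $J$. At each of these, the equation holds for at most one
$t$ unless $\nabla\phi=\nabla\gamma=0$, in which case it holds for all
$t$.
\end{proof}

\begin{Pro}
\label{pencil}
Let $f$ be a germ, $g\in\m$ and $h_t=f+tg$. For each point $p$ there is
a finite set $B_p\subset E_p$ such that, for almost all $t$,
$$
v_p(h_t)=\min\{v_p(f),v_p(g)\}
\qquad\text{and}\qquad
S(h_t)\cap E_p=B_p .
$$
If $v_q(g)\le v_q(f)$ for $q=p$ and for all $q$ with $p\to q$, then
$B_p\subset S(g)$.
\end{Pro}

\begin{proof}
Put $m_q=\min\{v_q(f),v_q(g)\}$. Any two members $h_s$, $h_t$ with
$s\ne t$ span both $f$ and $g$. Hence, for each $q$, we have
$v_q(h_t)=m_q$ for all $t$ but at most one.

In the local ring at $p$, divide $f$ and $g$ by
$\prod_{p\to q}z_q^{m_q-1}$, and call the quotients $F$ and $G$. Let
$d$ be the smaller of their orders, and let $\phi$, $\gamma$ be their
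homogeneous parts of degree $d$. For almost all $t$, the series $F+tG$
is the strict transform of $h_t$ times $\prod_{p\to q}z_q$, and
$\phi+t\gamma\ne0$. Therefore
$$T_p(h_t)=\phi+t\gamma .$$
By lemmas \ref{cone} and \ref{forms} we may take for $B_p$ the set of
common multiple roots of $\phi$ and $\gamma$. Under the last
hypothesis, $G=\tilde g_p\prod_{p\to q}z_q$ and $G$ has order $d$. So
$\gamma=T_p(g)$, and $B_p\subset S(g)$ by lemma \ref{cone}.
\end{proof}

\section{Linear adjacency}

We first record how clusters and germs with prescribed data are built.

\begin{Lem}
\label{real}
\begin{enumerate}
\item[(a)] An identification of a subdiagram of $\D$ with a cluster
  extends to an identification of $\D$ with a cluster.
\item[(b)] If $\mu$ is a positive consistent system of multiplicities
  on a cluster $K$, there is a germ $g$ with $S(g)\subset K$ and
  $e_p(g)=\mu_p$ for all $p\in K$.
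\end{enumerate}
\end{Lem}

\begin{proof}
(a) Place the remaining vertices one at a time. Let $q$ be the next
one, with immediate predecessor $p$ already placed. If $q$ is free, use
any free point of $E_p$ not yet taken. If $q$ is also proximate to $r$,
then $p\to r$, and we use the point of $E_p$ given by the direction of
$E_r$. It has not been taken, since no other vertex is proximate to
both $p$ and $r$.

(b) For each $p\in K$ choose $\rho_p$ distinct free points in
$E_p\setminus K$, and through each of them a smooth branch transverse
to $E_p$. Let $g$ be the product of the corresponding branches at $O$,
given by (B3). The points on $g$ outside $K$ are the chosen ones and
those following them on the smooth branches. All of them are simple and
free, so $S(g)\subset K$, and (B2) reads
$$
e_p(g)=\rho_p+\sum_{q\in K,\ q\to p}e_q(g)\qquad(p\in K).
$$
The $\mu_p$ satisfy the same equations, so $e_p(g)=\mu_p$ by descending
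induction on the depth.
\end{proof}

\begin{Pro}
\label{germ}
For a germ $f$ and a type $(\D,\mu)$ the following are equivalent:
\begin{enumerate}
\item \label{g-all} For some $g\in\m$, $f+tg$ has type $(\D,\mu)$ for
  almost all $t$.
\item \label{g-inf} For some $g\in\m$, $f+tg$ has type $(\D,\mu)$ for
  infinitely many $t$.
\item \label{g-val} There is a cluster $K$ with diagram $\D$ such that
  $v_p(f)\ge v^\mu_p$ for all $p\in K$.
\end{enumerate}
\end{Pro}

\begin{proof}
It is clear that \ref{g-all} implies \ref{g-inf}. Write $h_t=f+tg$.

Assume \ref{g-inf}, and let $n$ be the greatest depth of a vertex of
$\D$. Put $K_0=\{O\}$ and $K_{j+1}=K_j\cup\bigcup_{p\in K_j}B_p$, and
let $K=K_n$. As $K$ is finite, there is a $t$ such that $h_t$ has type
$(\D,\mu)$ and both equalities of proposition \ref{pencil} hold at
every $p\in K$. By induction on $j\le n$, $K_j$ is the set of singular
points of $h_t$ of depth at most $j$. Hence $K=S(h_t)$. So $K$ has
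diagram $\D$, and $v^\mu_p=v_p(h_t)\le v_p(f)$ for $p\in K$. This is
\ref{g-val}.

Assume \ref{g-val}, and take $g$ as in lemma \ref{real}(b), so that
$v_p(g)=v^\mu_p\le v_p(f)$ on $K$. By proposition \ref{pencil}, for
almost all $t$ we have
$$
v_p(h_t)=v^\mu_p
\quad\text{and}\quad
S(h_t)\cap E_p\subset S(g)\subset K
\qquad\text{for all }p\in K.
$$
The first relation gives $e_p(h_t)=\mu_p$ on $K$. The second gives
$S(h_t)\subset K$, by induction on the depth. Conversely, each extremal
point of $K$ is $O$, a multiple point of $h_t$ or a satellite point on
$h_t$, so $K\subset S(h_t)$. Thus $h_t$ is reduced of type $(\D,\mu)$,
which is \ref{g-all}.
\end{proof}

It remains to express condition \ref{g-val} on the diagram of $f$. In
the statement below, the equivalence of \ref{t-all} and \ref{t-comb} is
the main theorem of \cite{AR05}, and condition \ref{t-some} covers the
remark that follows it there.

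\begin{Teo}[Alberich-Carrami\~nana and Ro\'e]
\label{main}
For two types $(\D,\mu)$ and $(\tilde\D,\tilde\mu)$ the following are
equivalent:
\begin{enumerate}
\item \label{t-all} $(\tilde\D,\tilde\mu)$ is linearly adjacent to
  $(\D,\mu)$.
\item \label{t-some} There are a germ $f$ of type
  $(\tilde\D,\tilde\mu)$ and a $g\in\m$ such that $f+tg$ has type
  $(\D,\mu)$ for infinitely many $t$.
\item \label{t-comb} By adding free vertices of multiplicity one
  (possibly none) to $(\tilde\D,\tilde\mu)$ one can obtain a consistent
  diagram $(\D',\mu')$ with $(\D',\mu')\ge(\D,\mu)$.
\end{enumerate}
\end{Teo}

\begin{proof}
Assume \ref{t-comb}, with $i:\D_0\to\D_0'$ and $\nu$ as in the
definition of $\ge$. Let $f$ be any germ of type
$(\tilde\D,\tilde\mu)$, and identify $\tilde\D$ with $S(f)$. We place
the other vertices of $\D'$, one at a time, at simple points of $f$.
Let $L\supset S(f)$ be the cluster built so far, and let $p\in L$ be
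the immediate predecessor of the next vertex. Consistency of $\D'$
gives
$$e_p(f)\ge1+\sum_{q\in L,\ q\to p}e_q(f),$$
so by (B2) some point on $f$ outside $L$ is proximate to $p$. This
point is nonsingular, hence simple and free. It therefore lies in
$E_p$, and we place the vertex there.

Now $i$ identifies $\D_0$ with a cluster on which $e_p(f)=\nu_p$.
Extend it, by lemma \ref{real}(a), to a cluster $K$ with diagram $\D$.
As $\nu$ vanishes outside $\D_0$, we have $e_p(f)\ge\nu_p$ on all of
$K$, and so $v_p(f)\ge v^\nu_p\ge v^\mu_p$. Proposition \ref{germ}
gives \ref{t-all}.

Obviously \ref{t-all} implies \ref{t-some}. Assume \ref{t-some}, and
let $K$ be the cluster given by proposition \ref{germ}. Let $L$ be the
set of points of $K$ that lie on $f$, and let $(\D',\mu')$ be the
diagram of $S(f)\cup L$, weighted by the multiplicities of $f$. It is
consistent by (B2), and the points added to $S(f)$ are simple and free.
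Take for $\D_0$ and $\D_0'$ the copies of $L$ in $\D$ and $\D'$. Then
$\nu_p=e_p(f)$ on all of $K$, so $v^\nu_p=v_p(f)\ge v^\mu_p$. This is
\ref{t-comb}.
\end{proof}

\begin{Exa}
The type $A_4$ is a chain $p_1,p_2,p_3,p_4$ whose only satellite is
$p_4$. Its multiplicities are $2,2,1,1$ and its values are $2,4,5,10$.
On the cluster of singular points of $g=y^2-x^5$, the germ $f=y^3-x^3y$
of type $E_7$ has values $3,5,6,11$. So $E_7$ is linearly adjacent to
$A_4$, and $f+tg$ is a suitable deformation. The germ $y^3-x^4$ of type
$E_6$ has value at most $4$ at every free point of depth two. So $E_6$
is not linearly adjacent to $A_4$.
\end{Exa}

\begin{Rem}
The proof shows that it suffices to add fewer than $|\D|$ vertices in
condition \ref{t-comb}, so the criterion is a finite check. Moreover,
if the branches in lemma \ref{real}(b) are chosen convergent, then so
is $g$. Hence the theorem also holds for holomorphic germs.
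\end{Rem}

\begin{Rem}
In \cite[1.2]{AR05} the relation $\ge$ is also described through the
ideals
$$H_{K,\mu}=\{h:\ v_p(h)\ge v^\mu_p\text{ for all }p\in K\}.$$
Namely, $(\D',\mu')\ge(\D,\mu)$ holds if and only if
$H_{K',\mu'}\subset H_{K,\mu}$ for some clusters $K$, $K'$ with
diagrams $\D$, $\D'$, and then either cluster may be prescribed. We
have not used this. For $\mu'$ positive and consistent, as in the
theorem, it follows from lemma \ref{real}, so theorem \ref{main} is
proved with any of these descriptions.

Indeed, assume $(\D',\mu')\ge(\D,\mu)$. Given one of the clusters, part
(a) provides the other in such a way that $i$ becomes the identity. If
$h\in H_{K',\mu'}$, then $v_p(h)\ge v^\nu_p$ on $\D_0$. The same
follows on the rest of $K$ by induction on the depth, since there
$e_p(h)\ge0=\nu_p$. Hence $h\in H_{K,\mu}$. Conversely, assume
$H_{K',\mu'}\subset H_{K,\mu}$, and apply part (b) to $(K',\mu')$,
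choosing the auxiliary free points outside $K$. The resulting germ lies
in $H_{K,\mu}$, and its multiplicities on $K$ form the system $\nu$
defined by $\D_0=\D_0'=K\cap K'$. So $v^\nu_p\ge v^\mu_p$ for all
$p\in K$.
\end{Rem}

\begin{thebibliography}{9}

\bibitem{AR05}
M.~Alberich-Carrami\~nana and J.~Ro\'e, \emph{Enriques diagrams and
adjacency of planar curve singularities}, Canad. J. Math. \textbf{57}
(2005), 3--16; arXiv:math/0108223.

\bibitem{Arn76}
V.~I. Arnold, \emph{Local normal forms of functions}, Invent. Math.
\textbf{35} (1976), 87--109.

\bibitem{Cas00}
E.~Casas-Alvero, \emph{Singularities of plane curves}, London Math.
Soc. Lecture Note Series, no. 276, Cambridge University Press, 2000.

\bibitem{CP03}
E.~Casas-Alvero and R.~Peraire, \emph{Perturbing plane curve
singularities}, Rev. Mat. Iberoamericana \textbf{19} (2003), 307--323.

\bibitem{FPP17}
J.~Fern\'andez de Bobadilla, M.~Pe Pereira and P.~Popescu-Pampu,
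\emph{On the generalized Nash problem for smooth germs and adjacencies
of curve singularities}, Adv. Math. \textbf{320} (2017), 1269--1317;
arXiv:1501.06898.

\bibitem{Kle97}
S.~L. Kleiman, \emph{Bertini and his two fundamental theorems} (1997),
arXiv:alg-geom/9704018.

\bibitem{KZ26}
T.~Krasi\'nski and A.~Zakrzewska, \emph{Jump of the Milnor number in
linear deformations with fixed order} (2026), arXiv:2609.36819.

\bibitem{Zak23}
A.~Zakrzewska, \emph{The jump of the Milnor number of quasihomogeneous
singularities for linear deformations} (2023), arXiv:2311.18310.

\end{thebibliography}

\end{document}
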